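\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\intM}[1]{\int_{\Sigma}{#1}\,d\mu}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\left\langle{#1}\right\rangle}
\newcommand{\nab}[1]{\nabla_{(#1)}}
\newcommand{\onabla}{\overline{\nabla}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{The geometric triharmonic heat flow near spheres without blowup analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy, Parkins and Wheeler proved that the geometric triharmonic heat flow of a
closed surface in $\R^3$ whose tracefree curvature is small in $L^2$ exists for
all time and converges exponentially to a round sphere. We give a short direct
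proof. On such a surface, $\vn{A}_\infty^6$ is controlled by the area and by
the rate at which the flow dissipates the tracefree energy. One application of
Gronwall's inequality then gives global existence and exponential convergence
together. No localised estimates, lifespan theorem, blowup, gap lemma or
linearised stability theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected surface. A smooth family of immersions
$f:\Sigma\times[0,T)\rightarrow\R^3$ is a geometric triharmonic heat flow if
\begin{equation}
\frac{\partial}{\partial t}f=-(\Delta^2H)\nu\,,\label{GTHF}\tag{GTHF}
\end{equation}
where the Laplacian $\Delta$, the mean curvature $H$ and the outer unit normal
$\nu$ are those of $f_t=f(\cdot,t)$. We write $\Sigma_t=f_t(\Sigma)$, and
denote by $A$ the second fundamental form and by $A^o$ its tracefree part. As
in all earlier work on \eqref{GTHF}, we take local existence from the general
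theory of quasilinear parabolic equations \cite{HP,MM}.

\begin{theorem}[Local existence]\label{Tlocal}
Every smooth immersion $f_0:\Sigma\rightarrow\R^3$ is the initial value of a
unique smooth solution of \eqref{GTHF} on a maximal interval $[0,T)$, where
$0<T\le\infty$.
\end{theorem}

The signed enclosed volume and the area of a solution satisfy
\begin{equation}\label{Evolarea}
\frac{d}{dt}\operatorname{Vol}(\Sigma_t)=-\intM{\Delta^2H}=0\,,\qquad
\frac{d}{dt}|\Sigma_t|=-\intM{(\Delta H)^2}\le0\,.
\end{equation}
McCoy, Parkins and Wheeler \cite{MPW} showed that if $\vn{A^o}_2$ is initially
small, then the solution converges to a round sphere of the same volume. Their
proof follows the scheme that Kuwert and Sch\"atzle \cite{KS1,KS2} created for
the Willmore flow and that Wheeler \cite{W} adapted to surface diffusion.
Localised estimates show that curvature concentrates at a singular time, a
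compactness theorem produces a stationary blowup, and a gap lemma shows that
this blowup cannot exist. A second compactness argument and centre manifold
theory then give convergence. The result was extended to polyharmonic flows by
Parkins \cite{P} and, recently, by McCoy, Parkins, Wheeler and Wheeler
\cite{MPWW}. The latter paper obtains the rate of convergence from the decay of
$\vn{A^o}_2$, but both works still reach global existence through a lifespan
theorem, a blowup and a gap theorem.

We replace this scheme by the following estimates for a single surface.

\begin{theorem}[Curvature estimates]\label{Tstatic}
There are absolute constants $\varepsilon_1\in(0,8\pi)$ and $c<\infty$ such
that every smooth immersion $f:\Sigma\rightarrow\R^3$ of a closed connected
surface with $\vn{A^o}_2^2\le\varepsilon_1$ satisfies
\begin{align}
\vn{A^o}_2^2&\le c\,|\Sigma|^3\,\vn{\nabla\Delta H}_2^2\,,\label{Epoincare}\\
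\vn{A}_\infty^6&\le c\left(\vn{\nabla\Delta H}_2^2+|\Sigma|^{-3}\right),\label{Esup}\\
\vn{\nabla(H|A^o|^2)}_2&\le\tfrac12\vn{\nabla\Delta H}_2\,.\label{Eerror}
\end{align}
\end{theorem}

These are used as follows. By \eqref{Eerror}, the flow decreases
$\vn{A^o}_2^2$ at a rate of at least $\frac12\vn{\nabla\Delta H}_2^2$, and by
\eqref{Epoincare} the decay is exponential. In particular
$\vn{\nabla\Delta H}_2^2$ is integrable in time, so \eqref{Esup} bounds
$\vn{A}_\infty^6$ by a constant plus an integrable function. Now
$\vn{A}_\infty^6$ is exactly the coefficient in the energy inequality for the
derivatives of $A$. Gronwall's inequality therefore controls all of them on the
whole interval of existence, and we recover the main theorem of \cite{MPW}.

\begin{theorem}[Global existence and exponential convergence; {\cite[Theorem 6]{MPW}}]
\label{Tmain}
There is an absolute constant $\varepsilon_0\in(0,8\pi)$ with the following
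property. Let $f:\Sigma\times[0,T)\rightarrow\R^3$ be a maximal solution of
\eqref{GTHF} whose smooth initial immersion satisfies
\begin{equation}\label{Esmall}
\intM{|A^o|^2}\Big|_{t=0}\le\varepsilon_0\,.
\end{equation}
Then $T=\infty$, every $f_t$ is an embedding, and there are constants
$\delta>0$ and $C_j<\infty$ such that
\[
\vn{f_t-f_\infty}_{C^j(\Sigma)}\le C_je^{-\delta t}
\qquad\text{for all }j\ge0\text{ and }t\ge0\,.
\]
Here $f_\infty$ is a smooth embedding onto a round sphere of radius
$\sqrt[3]{3V_0/4\pi}$, and $V_0>0$ is the volume enclosed by $f_0$.
\end{theorem}

The convergence holds without reparametrisation, and $\delta$ is an absolute
multiple of $|\Sigma_0|^{-3}$.

Several ingredients of the proof are due to others. The use of $\vn{A^o}_2^2$
as a Lyapunov functional for \eqref{GTHF} comes from \cite{MPW}. Proposition
\ref{Penergy} is the version without cutoff functions of an estimate in
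\cite[Section 4]{MPW}, itself modelled on \cite{KS2}; in those papers it is
combined with Gronwall's inequality on balls where curvature does not
concentrate. Pointwise bounds for the \emph{tracefree} curvature appear in
\cite[Theorem 2.9]{KS1} and \cite[Theorem 2]{MPW}, and the integrability in
time of $\vn{A^o}_\infty^4$ along the Willmore flow is in
\cite[Proposition 3.4]{KS1}. Deducing the rate of convergence from the decay of
the energy follows \cite{KS1,MPWW}. We add two things. The first is a pointwise
bound for the \emph{mean} curvature (Lemma \ref{LH}), which exploits the
connectedness of $\Sigma$ and makes the blowup unnecessary. The second is a
short derivation of the elliptic estimates, by applying a classical truncation
argument to the operator $-\Delta+\frac12H^2$ in Simons' identity. No result
from \cite{KS1,KS2,MPW,MPWW,P,W} is assumed.

Section 2 lists the classical facts that we use, and Section 3 derives the
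energy inequalities. Theorem \ref{Tstatic} is proved in Section 4. We apply it
to the flow in Section 5 and complete the proof of Theorem \ref{Tmain} in
Section 6.

\section{Preliminaries}

Let $f:\Sigma\rightarrow\R^3$ be a smooth immersion with induced metric $g$,
connection $\nabla$, measure $\mu$, area $|\Sigma|$ and Gauss curvature $K$. We
write $\nab{k}$ for the $k$-th iterated covariant derivative and
$\vn{\cdot}_p$ for the norm of $L^p(\mu)$. The letter $c$ denotes absolute
constants, and $c_k$ denotes constants depending only on $k$. Along a flow, $C$
and $C_k$ may also depend on $f_0$, but never on $t$. All of these may change
from line to line.

Our signs are fixed by the Gauss--Weingarten equations
\begin{equation}\label{EGW}
\nabla_i\nabla_jf=-A_{ij}\nu\,,\qquad \nabla_i\nu=A_i^j\,\nabla_jf\,,
\end{equation}
and we set $H=g^{ij}A_{ij}$ and $A^o=A-\frac12Hg$. The Gauss equation reads
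\begin{equation}\label{EGauss}
2K=\tfrac12H^2-|A^o|^2\,.
\end{equation}
By the Codazzi equations $\nabla A$ is totally symmetric. Hence
$\nabla_jH=2\nabla^iA^o_{ij}$, and
\begin{equation}\label{ECodazzi}
|\nab{k}A|^2=|\nab{k}A^o|^2+\tfrac12|\nab{k}H|^2\le c\,|\nab{k}A^o|^2
\qquad\text{for }k\ge1\,.
\end{equation}
Commuting derivatives gives Bochner's formula and Simons' identity \cite{Si},
which on a surface take the form
\begin{equation}\label{EBS}
\Delta\nabla H=\nabla\Delta H+K\nabla H\,,\qquad
\Delta A=\nab{2}H+2KA^o\,.
\end{equation}

Following Hamilton \cite{H}, $S_1\star S_2$ stands for a linear combination of
contractions of $S_1\otimes S_2$ with universal coefficients. By $P^m_r(A)$ we
mean a finite sum of terms $\nab{i_1}A\star\cdots\star\nab{i_r}A$ with
$i_1+\dots+i_r=m$.

Besides the isoperimetric inequality in $\R^3$, we quote three general results.

\begin{theorem}[Michael--Simon \cite{MS}]\label{TMS}
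Every Lipschitz function $v$ on a closed immersed surface satisfies
\[
\vn{v}_2\le c\intM{\big(|\nabla v|+|H||v|\big)}\,.
\]
\end{theorem}

\begin{theorem}[Hamilton {\cite[Corollaries 12.6 and 12.7]{H}}]
Let $S$ be a smooth tensor field on a closed Riemannian surface, let $n\ge1$
and let $0\le i\le n$. Then, with constants independent of the metric,
\begin{align}
\vn{\nab{i}S}_{2n/i}&\le c_n\vn{S}_\infty^{1-i/n}\,\vn{\nab{n}S}_2^{i/n}\,,\label{EHam1}\\
\vn{\nab{i}S}_{2}&\le c_n\vn{S}_2^{1-i/n}\,\vn{\nab{n}S}_2^{i/n}\,.\label{EHam2}
\end{align}
\end{theorem}

\begin{theorem}[Li--Yau {\cite[Theorem 6]{LY}}]
A closed immersed surface with $\intM{H^2}<32\pi$ is embedded.
\end{theorem}

Integrating \eqref{EGauss} with the Gauss--Bonnet theorem gives
\begin{equation}\label{EGB}
\intM{H^2}=2\vn{A^o}_2^2+8\pi\chi(\Sigma)\,.
\end{equation}
Since $\Sigma$ is connected we have $\chi(\Sigma)\le2$, and so
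\begin{equation}\label{Eembedded}
\vn{A^o}_2^2<8\pi\quad\Longrightarrow\quad
\intM{H^2}<32\pi\ \text{ and $f$ is an embedding.}
\end{equation}
This argument needs no orientation. In particular, the surfaces in Theorems
\ref{Tstatic} and \ref{Tmain} automatically have an outer normal and enclose a
positive volume.

\section{Evolution equations and a-priori estimates along the flow}

No smallness is assumed in this section. With $F=\Delta^2H$, the usual formulae
for a normal variation $\partial_tf=-F\nu$ are
\begin{equation}\label{Evariation}
\partial_tg=-2FA\,,\quad
\partial_t\,d\mu=-FH\,d\mu\,,\quad
\partial_tA_{ij}=\nabla_i\nabla_jF-FA_{ik}A^k_j\,,\quad
\partial_tH=\Delta F+|A|^2F\,.
\end{equation}
The first of these shows that the Christoffel symbols satisfy
$\partial_t\Gamma=P_2^5(A)$.

\begin{lemma}\label{Levolution}
Along a solution of \eqref{GTHF} we have, for every $k\ge0$,
\begin{align}
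\frac{d}{dt}\vn{A^o}_2^2
&=-\vn{\nabla\Delta H}_2^2-\intM{\inner{\nabla\Delta H,\nabla(H|A^o|^2)}}\,,\label{EevoE}\\
\frac{d}{dt}\vn{\nab{k}A}_2^2
&=-2\vn{\nab{k+3}A}_2^2+\intM{P_4^{2k+4}(A)}\,.\label{Eevok}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{EGB} and \eqref{Evariation},
\[
\frac{d}{dt}\vn{A^o}_2^2
=\intM{\big(H\Delta F+H|A|^2F-\tfrac12H^3F\big)}
=\intM{\big(\Delta H+H|A^o|^2\big)\Delta^2H}\,,
\]
and one more integration by parts gives \eqref{EevoE}.

Since $\partial_t\nabla S=\nabla\partial_tS+\partial_t\Gamma\star S$ for any
tensor field $S$, induction on $k$ yields
\[
\partial_t\nab{k}A=\nab{k+2}\Delta^2H+P_3^{k+4}(A)\,.
\]
The tensor $\nab{k+6}A$ is symmetric in its last three indices by the Codazzi
equations. Exchanging two adjacent derivatives changes it by a term
$P_3^{k+4}(A)$, because the Riemann tensor has the form $A\star A$. Thus it is
totally symmetric up to such terms. As $\nab{k+2}\Delta^2H$ is a triple trace of
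$\nab{k+6}A$, we may replace it by any other triple trace:
\[
\partial_t\nab{k}A
=\nabla^r\nabla^q\nabla^p\nabla_p\nabla_q\nabla_r\nab{k}A+P_3^{k+4}(A)\,.
\]
Take the inner product with $2\nab{k}A$ and integrate by parts three times. The
time derivatives of $g$ and $d\mu$ contribute only further terms
$P_4^{2k+4}(A)$, so we obtain \eqref{Eevok}.
\end{proof}

\begin{proposition}\label{Penergy}
Along a solution of \eqref{GTHF} we have, for every $k\ge0$,
\[
\frac{d}{dt}\vn{\nab{k}A}_2^2+\vn{\nab{k+3}A}_2^2
\le c_k\vn{A}_\infty^6\,\vn{\nab{k}A}_2^2\,.
\]
\end{proposition}

\begin{proof}
Put $n=k+2$ and consider the integral of a term
$\nab{i_1}A\star\cdots\star\nab{i_4}A$ with $i_1+\dots+i_4=2n$. If one factor
has order greater than $n$, integrate by parts until its order is $n$; the
other three then have total order $n$. So we may assume that every $i_j\le n$.
H\"older's inequality with exponents $2n/i_j$ and \eqref{EHam1} give the first
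of the inequalities
\[
\left|\intM{P_4^{2k+4}(A)}\right|
\le c_k\vn{A}_\infty^2\,\vn{\nab{k+2}A}_2^2
\le c_k\vn{A}_\infty^2\,\vn{\nab{k}A}_2^{2/3}\,\vn{\nab{k+3}A}_2^{4/3}\,,
\]
and the second is \eqref{EHam2} for $S=\nab{k}A$. Insert this in \eqref{Eevok}
and apply Young's inequality with exponents $3$ and $\frac32$.
\end{proof}

\section{A pointwise estimate for the full curvature}

We now fix one immersion and consider the operator
\[
L=-\Delta+\tfrac12H^2
\]
on tensor fields. It is relevant because, by \eqref{EGauss}, the tracefree part
of Simons' identity \eqref{EBS} is
\begin{equation}\label{ELAo}
LA^o=-(\nab{2}H)^o+|A^o|^2A^o\,.
\end{equation}
The potential in $L$ also controls the mean curvature term in the
Michael--Simon inequality. For this reason the next lemma holds on every closed
surface with the same constant. It is a variant of \cite[Lemma 4.3]{KS2} that
does not involve the full Hessian of $S$, and the proof is the level set method
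of De Giorgi and Stampacchia (see \cite{LU,St}).

\begin{lemma}\label{LAgmon}
Every smooth tensor field $S$ on a closed immersed surface satisfies
\[
\vn{S}_\infty^2+\vn{\nabla S}_2^2\le c\,\vn{S}_2\,\vn{LS}_2\,.
\]
\end{lemma}

\begin{proof}
The gradient bound follows from $\vn{\nabla S}_2^2\le\intM{\inner{S,LS}}$.

Let $u=|S|$, $M=\max u$ and $\Lambda=\vn{LS}_2$; we may assume $M>0$. On the
set $\{u>0\}$ the function $u$ is smooth and
\[
u\Delta u=\inner{S,\Delta S}+|\nabla S|^2-|\nabla u|^2\ge\inner{S,\Delta S}\,,
\]
so that $Lu\le|LS|$ there. For $0<s<M$ let $v=\max\{u-s,0\}$ and
$m(s)=\mu(\{u>s\})$. Multiplying $Lu\le|LS|$ by $v$ and integrating by parts,
we find
\[
\intM{\big(|\nabla v|^2+\tfrac12H^2v^2\big)}\le\Lambda\vn{v}_2\,.
\]
Theorem \ref{TMS} and the Cauchy--Schwarz inequality on $\{u>s\}$ now give
$\vn{v}_2^2\le c\,m(s)\Lambda\vn{v}_2$. Therefore
\[
\phi(s):=\int_s^Mm(\sigma)\,d\sigma=\intM{v}
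\le m(s)^{1/2}\vn{v}_2\le c\,\Lambda\,m(s)^{3/2}\,.
\]
The function $\phi$ is Lipschitz and positive on $(0,M)$, with $\phi'=-m$
almost everywhere. So the last inequality says that
$1\le-c\,\Lambda^{2/3}(\phi^{1/3})'$ almost everywhere. Integrating over
$(M/2,M)$ and cubing, we conclude that
\[
M^3\le c\,\Lambda^2\phi(M/2)
\le c\,\Lambda^2\int_{\{u>M/2\}}u\,d\mu
\le c\,\Lambda^2M^{-1}\vn{S}_2^2\,.\qedhere
\]
\end{proof}

Taking $S=H$ does not bound $H$: the potential produces a term
$c\vn{H}_2^2\vn{H}_\infty^2$, which cannot be absorbed since $\vn{H}_2$ is not
small. We get around this by working between two level sets of $|H|$ that
enclose only a small part of $\intM{H^2}$.

\begin{lemma}\label{LH}
Every closed connected immersed surface with $\intM{H^2}\le32\pi$ satisfies
\[
\vn{H}_\infty^2\le c\left(\vn{\nab{2}H}_2+|\Sigma|^{-1}\right).
\]
\end{lemma}

\begin{proof}
Let $M=\vn{H}_\infty>0$ and $h=|H|/M$. The set $\{h\ge\frac12\}$ has area at
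most $128\pi M^{-2}$. If this set is all of $\Sigma$, we are done. If not, then
by connectedness $h$ takes every value in $[\frac12,1]$.

Let $N$ be a positive integer. Among $N$ disjoint open subintervals of
$(\frac12,1)$ of length $\frac1{2N}$ there is one, $I$, with
$\mu(\{h\in I\})\le128\pi N^{-1}M^{-2}$. Choose $\psi\in C_c^\infty(I)$ with
$\psi\ge0$, $\max\psi=1$ and $|\psi'|+|\psi''|\le cN^2$. Then $u=\psi(h)$ is a
smooth function on $\Sigma$, and
\[
\vn{u}_\infty=1\,,\qquad\vn{u}_2\le cN^{-1/2}M^{-1}\,.
\]
By \eqref{EHam1} we have $\vn{\nabla H}_4^2\le cM\vn{\nab{2}H}_2$, so the chain
rule gives
\[
\vn{\Delta u}_2
\le cN^2\left(M^{-1}\vn{\Delta H}_2+M^{-2}\vn{\nabla H}_4^2\right)
\le cN^2M^{-1}\vn{\nab{2}H}_2\,.
\]
Lemma \ref{LAgmon} applied to $u$ now yields
\[
1\le c\,\vn{u}_2\vn{\Delta u}_2+cM^2\vn{u}_2^2
\le cN^{3/2}M^{-2}\vn{\nab{2}H}_2+cN^{-1}\,,
\]
with $c$ independent of $N$. Fixing $N$ so that the last term is at most
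$\frac12$, we obtain $M^2\le c\vn{\nab{2}H}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstatic}]
Write
\[
a=\vn{A^o}_2\,,\qquad b=\vn{\nab{2}H}_2\,,\qquad D=\vn{\nabla\Delta H}_2^2\,.
\]
We have $a^2\le\varepsilon_1$, where $\varepsilon_1\le1$ will be decreased
three times by absolute amounts.

By \eqref{ELAo}, $\vn{LA^o}_2\le b+a\vn{A^o}_\infty^2$, so Lemma \ref{LAgmon}
gives
\[
\vn{A^o}_\infty^2+\vn{\nabla A^o}_2^2\le c\,ab+c\,a^2\vn{A^o}_\infty^2\,.
\]
For small $\varepsilon_1$ the last term can be absorbed. With \eqref{ECodazzi}
we obtain
\begin{equation}\label{E1}
\vn{A^o}_\infty^2+\vn{\nabla A}_2^2\le c\,ab\,.
\end{equation}
Since $a^2\le|\Sigma|\,\vn{A^o}_\infty^2$, it follows that
\begin{equation}\label{E2}
a\le c\,|\Sigma|\,b\,.
\end{equation}
Next, integrate Bochner's formula \eqref{EBS} against $\nabla H$. Using
$-K\le\frac12|A^o|^2$ and \eqref{E1}, we find
\[
b^2=-\intM{\inner{\nabla H,\nabla\Delta H}}-\intM{K|\nabla H|^2}
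\le c\,(abD)^{1/2}+c\,a^2b^2\,.
\]
Again the last term can be absorbed for small $\varepsilon_1$, which leaves
\begin{equation}\label{E3}
b^3\le c\,aD\,.
\end{equation}
Finally, Lemma \ref{LH} applies by \eqref{Eembedded}, and together with
\eqref{E1} it gives
\begin{equation}\label{E4}
\vn{A}_\infty^2\le c\left(b+|\Sigma|^{-1}\right).
\end{equation}

Cubing \eqref{E2} and inserting \eqref{E3} proves \eqref{Epoincare}. Cubing
\eqref{E4} and inserting \eqref{E3} proves \eqref{Esup}. For \eqref{Eerror},
note that $|\nabla(H|A^o|^2)|\le c\,|A||A^o||\nabla A|$, and that
$a\vn{A}_\infty^2\le c\,b$ by \eqref{E4} and \eqref{E2}. Hence \eqref{E1} and
\eqref{E3} imply
\[
\vn{\nabla(H|A^o|^2)}_2^2\le c\,\vn{A}_\infty^2\,a^2b^2\le c\,ab^3\le c\,a^2D\,,
\]
and this is at most $D/4$ if $\varepsilon_1$ is small enough.
\end{proof}

\begin{rmk}
Two disjoint round spheres of very different radii show that Lemma \ref{LH},
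estimate \eqref{Esup} and Theorem \ref{Tmain} all fail if $\Sigma$ is
disconnected. Connectedness is likewise assumed in \cite[Section 9]{MPW} and in
\cite{MPWW}.
\end{rmk}

\begin{rmk}
If $\Delta^2H=0$ on a closed surface, then $\nabla\Delta H=0$, so
\eqref{Epoincare} contains the closed case of the gap lemma
\cite[Theorem 4]{MPW}. The noncompact case, the local estimates and the lifespan
theorem of \cite{MPW} are of independent interest; we neither use nor reprove
them.
\end{rmk}

\section{Preserved smallness of the tracefree curvature}

Set $\varepsilon_0=\varepsilon_1/2$. From now on
$f:\Sigma\times[0,T)\rightarrow\R^3$ is a maximal solution of \eqref{GTHF}
satisfying \eqref{Esmall}, and
\[
E(t)=\vn{A^o}_2^2\,,\qquad D(t)=\vn{\nabla\Delta H}_2^2\,.
\]

\begin{proposition}\label{Psmall}
Every $f_t$ is an embedding, and $36\pi V_0^2\le|\Sigma_t|^3\le|\Sigma_0|^3$.
Moreover, with $\delta$ a positive absolute multiple of $|\Sigma_0|^{-3}$, we
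have on $[0,T)$
\[
E(t)\le\varepsilon_0e^{-4\delta t}\,,\qquad
\int_0^TD\,dt\le2\varepsilon_0\,,\qquad
\vn{A}_\infty^6\le c\,D+C\,.
\]
\end{proposition}

\begin{proof}
As long as $E\le\varepsilon_1$, equation \eqref{EevoE} and estimate
\eqref{Eerror} give
\begin{equation}\label{Emonotone}
E'\le-\tfrac12D\,.
\end{equation}
As $E(0)\le\varepsilon_1/2$, there can be no first time at which
$E=\varepsilon_1$. Thus \eqref{Emonotone} and the estimates of Theorem
\ref{Tstatic} hold on all of $[0,T)$, and each $f_t$ is an embedding by
\eqref{Eembedded}. The area bounds follow from \eqref{Evolarea} and the
isoperimetric inequality.

By \eqref{Emonotone}, \eqref{Epoincare} and the upper area bound we have
$E'\le-4\delta E$, which gives the first estimate. The second follows by
integrating \eqref{Emonotone}. The third follows from \eqref{Esup} and the lower
area bound.
\end{proof}

\section{Global existence and convergence of the flow}

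We first show that the derivatives of the curvature decay on $[0,T)$, whether
or not $T$ is finite.

\begin{proposition}\label{Pdecay}
For all $t\in[0,T)$ and $k\ge1$ we have
\[
\vn{A}_\infty\le C\qquad\text{and}\qquad
\vn{A^o}_\infty+\vn{\nab{k}A}_\infty\le C_ke^{-\delta t}\,.
\]
\end{proposition}

\begin{proof}
Let $y_k=\vn{\nab{k}A}_2^2$, where $k\ge1$. Propositions \ref{Penergy} and
\ref{Psmall} give
\[
y_k'+2\delta y_k+y_{k+3}\le c_kD\,y_k+C_k\,y_k\,.
\]
By \eqref{ECodazzi} and by \eqref{EHam2} for $S=A^o$,
\[
y_k\le c_k\,E^{\frac{3}{k+3}}\,y_{k+3}^{\frac{k}{k+3}}\,.
\]
So Young's inequality bounds the term $C_ky_k$ by $y_{k+3}$ plus a constant
multiple of $E$. Since $E\le\varepsilon_0e^{-4\delta t}$, the function
$z=e^{2\delta t}y_k$ satisfies
\[
z'\le c_kD\,z+C_ke^{-2\delta t}\,.
\]
Both $D$ and $e^{-2\delta t}$ are integrable on $[0,T)$, so $z$ is bounded by
Gronwall's inequality. That is, $y_k\le C_ke^{-2\delta t}$ for every $k\ge1$.

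The case $k=2$, Lemma \ref{LH} and the lower area bound show that
$\vn{H}_\infty\le C$. Lemma \ref{LAgmon} then gives
$\vn{S}_\infty\le C\big(\vn{S}_2+\vn{\nab{2}S}_2\big)$ for every tensor field
$S$. Taking $S=A^o$ and $S=\nab{k}A$ finishes the proof.
\end{proof}

It remains to pass from the curvature to the immersion. This step is standard
(compare \cite[Section 14]{H}), and we include the details.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Call a time-dependent tensor field $S$ \emph{decaying} if
$\vn{\nab{j}S}_\infty=O(e^{-\delta t})$ on $[0,T)$ for every $j\ge0$. By
Proposition \ref{Pdecay}, the function $\Delta^2H$ is decaying, while $A$ and
all its covariant derivatives are bounded. By \eqref{EGW}, so are all covariant
derivatives of the components of $\nu$. Hence $\partial_tg$, $\partial_t\Gamma$
and the components of $\partial_tf$ are decaying. In particular
$|\partial_t\log g(X,X)|\le Ce^{-\delta t}$ for each nonzero tangent vector $X$,
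and so
\begin{equation}\label{Emetric}
C^{-1}g(0)\le g(t)\le Cg(0)\qquad\text{on }[0,T)\,.
\end{equation}

Define the $C^j$-norms using $g(0)$ and its connection $\onabla$. We claim that
for each $j\ge0$, every decaying $S$ satisfies $\vn{S}_{C^j}=O(e^{-\delta t})$.
For $j=0$ this follows from \eqref{Emetric}. Suppose that it holds for some
$j$. Applying it to $\partial_t\Gamma$ and integrating in time shows that the
tensor $B=\Gamma(t)-\Gamma(0)$ is bounded in $C^j$. If $S$ is decaying then so
is $\nabla S$, and
\[
\onabla S=\nabla S+B\star S\,,
\]
where the contractions do not involve the metric. Thus
$\vn{\onabla S}_{C^j}=O(e^{-\delta t})$, which proves the claim for $j+1$.

Consequently $\vn{\partial_tf}_{C^j}\le C_je^{-\delta t}$ for all $j$. As
$t\nearrow T$, the maps $f_t$ therefore converge to a smooth map $f_T$, with
\[
\vn{f_t-f_T}_{C^j}\le C_j\int_t^Te^{-\delta\tau}\,d\tau\,,
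\]
and $f_T$ is an immersion by \eqref{Emetric}. If $T$ were finite, Theorem
\ref{Tlocal} would let us continue the flow from $f_T$. The extended family
would be smooth across $t=T$, since \eqref{GTHF} expresses all time derivatives
through spatial ones, and this contradicts maximality. So $T=\infty$, and the
last display is the asserted exponential convergence.

Each $f_t$ is an embedding by Proposition \ref{Psmall}. The limit $f_\infty$
has $A^o\equiv0$, so it is an embedding by \eqref{Eembedded}, and its image,
being closed, connected and totally umbilic, is a round sphere. By
\eqref{Evolarea} this sphere encloses the volume $V_0$, so its radius is
$\sqrt[3]{3V_0/4\pi}$.
\end{proof}

\end{document}
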